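# Factorized Serre Relations, Drinfel'd Doubles and Lusztig's Symmetries of Two-Parameter Quantum Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, uniform proofs of the two theorems of Bergeron, Gao and Hu on the quantum groups $U_{r,s}(\mathfrak g)$ of classical type: the realization as a Drinfel'd double, and the criterion for the existence of Lusztig's symmetries. The proofs start from the defining relations, with each Serre relation written as a product of commuting operators, and cover all parameters with $r^2\ne s^2$. They also show that in rank greater than two the criterion needs correction at some special parameter values in types $B$ and $C$.

## 0. Introduction

Two-parameter quantum groups of type $A$ go back to Takeuchi [13], and Benkart and Witherspoon [3] realized them as Drinfel'd doubles. Bergeron, Gao and Hu [4] defined them in types $B$, $C$, $D$ and proved two theorems. The first is that $U_{r,s}(\mathfrak g)$ is the double of its Borel subalgebras [4, Theorem 2.5]. The second is that Lusztig's symmetries between $U_{r,s}(\mathfrak g)$ and $U_{s^{-1},r^{-1}}(\mathfrak g)$ always exist in rank two, while in higher rank they exist exactly when $rs=1$ [4, Theorem 3.1]. Their proofs use term-by-term expansions, and quote Lusztig's theorem for $rs=1$.

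Uniform treatments came later [6, 12]. The twisting method of Hu and Pei [6] and of Martin and Tsymbaliuk [11] transfers results from the one-parameter theory, which has to be developed first. The closest work to ours is Heckenberger's [5]. He constructs Lusztig isomorphisms for doubles of Nichols algebras of diagonal type, and recovers the Serre presentation away from roots of unity.

Here both theorems are proved directly. We quote only the $q$-binomial theorem and the general construction of the double. We use no Nichols algebras, integrable modules or nondegeneracy theorems, and no result on $U_q(\mathfrak g)$. Three observations remove the long calculations.

1. The factors of a Serre operator commute. Applying them in one order to $e_j\otimes1$ and in the opposite order to $\omega_j\otimes e_j$ gives the coproduct of the Serre element at once (Proposition 1.2).
2. The commutator of the images of $e_j$ and $f_j$ is determined by two congruences, each immediate from one recursion (Lemma 3.4).
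3. The Serre relations of degree $\ge 2$ in the image of $e_j$ and degree one in that of $e_i$ reduce, by reversing words, to a single one-line calculation (Lemma 3.6).

Several ingredients are not ours. From [5] we take the reflected matrix, the form of the map $T$ and of its inverse, and the identity in Lemma 3.4(a). The idea of obtaining a reflected Serre relation by applying a power of $\operatorname{ad}e_i$ to the original one is also, as we recall it, that of the closing example of [5]. The conclusion of Proposition 1.2 is well known and is usually proved by $q$-binomial identities [2, Appendix]. Building the pairing inside the dual algebra is the standard method [3, 7, 8].

For indeterminate parameters we obtain the statements of [4] unchanged. For the numerical parameters also allowed in [4], we obtain the double theorem and the rank-two theorem unchanged. The higher-rank criterion, however, is false as stated at certain special values in types $B$ and $C$, and Theorem 3.1 gives the exact condition.

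Section 1 rewrites the defining relations. Section 2 constructs the double, and Section 3 treats the symmetries. Section 4 matches our scalars with those of [4] and deals with the exceptional roots of unity.

## 1. Two-parameter Quantum Groups of Types $A$, $B$, $C$, $D$

Let $\mathbb K$ be $\mathbb Q(r,s)$, or a subfield of $\mathbb C$ containing nonzero elements $r,s$. Assume $r^2\ne s^2$. Let $\mathfrak g$ be of type $A_n$, $B_n$, $C_n$ $(n\ge2)$ or $D_n$ $(n\ge4)$, with simple roots $\alpha_i$ numbered as in [4] and Cartan matrix $(a_{ij})$. For $i\ne j$ put $m_{ij}=-a_{ij}$. Thus $m_{ij}=2$ only for $(i,j)=(n,n-1)$ in type $B$ and $(i,j)=(n-1,n)$ in type $C$.

Let $d_i=2$ for the long simple roots of $B_n$ and $C_n$, and $d_i=1$ otherwise. Put $r_i=r^{d_i}$ and $s_i=s^{d_i}$. The structure constants $q_{ij}=\langle\omega_j',\omega_i\rangle$ of [4] are
$$q_{ii}=r_is_i^{-1},\qquad q_{ij}=s_i^{m_{ij}},\quad q_{ji}=r_i^{-m_{ij}}\quad(i<j),\tag{1.1}$$
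except that $q_{n-1,n}=q_{n,n-1}^{-1}=rs$ in type $D$. They satisfy
$$q_{ij}\,q_{ji}\,q_{ii}^{m_{ij}}=1,\qquad q_{ii}^t\ne1\quad(1\le t\le m_{ij}),\qquad i\neq j.\tag{1.2}$$
Call any matrix $\mathbf q=(q_{ij})$ with entries in $\mathbb K^\times$ *admissible* if it satisfies (1.2). Its transpose $\mathbf q^\top$ is then admissible too.

For an element $a$ of an algebra and a scalar $c$, define the operator
$$[a]_c\,z=az-c\,za .$$
For fixed $a$ these operators commute, because left and right multiplication commute.

**Definition 1.1.** For admissible $\mathbf q$, let $U(\mathbf q)$ be the $\mathbb K$-algebra generated by $e_i,f_i,\omega_i^{\pm1},\omega_i'^{\pm1}$ $(1\le i\le n)$ with the following relations.

(R1) The $\omega_i$ and $\omega_j'$ are invertible and commute with one another.

(R2) $\omega_ie_j\omega_i^{-1}=q_{ij}e_j$ and $\omega_if_j\omega_i^{-1}=q_{ij}^{-1}f_j$.

(R3) $\omega_i'e_j\omega_i'^{-1}=q_{ji}^{-1}e_j$ and $\omega_i'f_j\omega_i'^{-1}=q_{ji}f_j$.

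(R4) $[e_i,f_j]=\delta_{ij}(\omega_i-\omega_i')$.

(R5) $u_{ij}:=\prod_{t=0}^{m_{ij}}[e_i]_{q_{ij}q_{ii}^t}\,e_j=0$ for $i\ne j$.

(R6) $u'_{ij}:=\prod_{t=0}^{m_{ij}}[f_i]_{q_{ji}q_{ii}^t}\,f_j=0$ for $i\ne j$.

For the matrix (1.1) this is $U_{r,s}(\mathfrak g)$, where the generator called $f_i$ in [4] is
$$\dot f_i=f_i/(r_i-s_i).$$
Indeed, for adjacent $i,j$ the scalars in (R5) are $\{s_i,r_i\}$ or $\{r_i^{-1},s_i^{-1}\}$ when $m_{ij}=1$, according as $i<j$ or $i>j$. When $m_{ij}=2$ they are $\{s^2,rs,r^2\}$ in type $C$ and $\{r^{-2},(rs)^{-1},s^{-2}\}$ in type $B$. Multiplying out gives the $(r,s)$-Serre relations of [4], and likewise for (R6) up to nonzero factors.

Replacing $(r,s)$ by $(s^{-1},r^{-1})$ transposes (1.1). Hence $U_{s^{-1},r^{-1}}(\mathfrak g)=U(\mathbf q^\top)$.

Two symmetries of the presentation will be used throughout. Both exchange $U(\mathbf q)$ with $U(\mathbf q^\top)$:
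$$\begin{aligned}
&\text{the isomorphism }\theta: && e_i\leftrightarrow f_i,\quad \omega_i\leftrightarrow\omega_i';\\
&\text{the anti-isomorphism }\rho: && e_i\mapsto e_i,\quad f_i\mapsto f_i,\quad \omega_i\leftrightarrow\omega_i'.
\end{aligned}$$
Only the Serre relations for $\rho$ need comment. Reversal turns $[a]_c$ into $-c\,[a]_{c^{-1}}$, and $(q_{ij}q_{ii}^t)^{-1}=q_{ji}q_{ii}^{m_{ij}-t}$ by (1.2).

Let $\widetilde{\mathcal B}$ be generated by the $e_i,\omega_i^{\pm1}$, and $\widetilde{\mathcal B}'$ by the $f_i,\omega_i'^{\pm1}$, subject only to the relevant parts of (R1)–(R3). They are Hopf algebras with bijective antipodes, in which the $\omega_i,\omega_i'$ are group-like and
$$\Delta e_i=e_i\otimes1+\omega_i\otimes e_i,\qquad \Delta f_i=1\otimes f_i+f_i\otimes\omega_i'.$$

**Proposition 1.2.** *With $m=m_{ij}$,*
$$\Delta u_{ij}=u_{ij}\otimes1+\omega_j\omega_i^{m+1}\otimes u_{ij},\qquad \Delta u'_{ij}=1\otimes u'_{ij}+u'_{ij}\otimes\omega_j'\omega_i'^{\,m+1}.$$
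*Hence $\mathcal B=\widetilde{\mathcal B}/(u_{ij})$ and $\mathcal B'=\widetilde{\mathcal B}'/(u'_{ij})$ are Hopf algebras.*

*Proof.* Put $p=q_{ij}$ and $q=q_{ii}$, and let $z$ have degree $\alpha_j+t\alpha_i$. We have $\omega_iz=pq^tz\omega_i$ and, by (1.2), $e_i\,\omega_j\omega_i^t=pq^{m-t}\,\omega_j\omega_i^t\,e_i$. Therefore
$$[\Delta e_i]_{pq^t}(z\otimes1)=[e_i]_{pq^t}z\otimes1,\qquad [\Delta e_i]_{pq^{m-t}}(\omega_j\omega_i^t\otimes z)=\omega_j\omega_i^{t+1}\otimes[e_i]_{pq^{m-t}}z .$$
Now $\Delta u_{ij}=\prod_{t=0}^m[\Delta e_i]_{pq^t}(e_j\otimes1+\omega_j\otimes e_j)$. Apply the factors in increasing order to the first summand and in decreasing order to the second. This gives the first formula. The second follows by $\theta$, which reverses the comultiplication. $\square$

## 2. Drinfel'd Quantum Doubles

**Definition 2.1.** A *skew-dual pairing* is a bilinear form $\mathcal B'\times\mathcal B\to\mathbb K$ with $\langle1,a\rangle=\varepsilon(a)$, $\langle g,1\rangle=\varepsilon(g)$ and
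$$\langle gh,a\rangle=\sum\langle g,a_{(1)}\rangle\langle h,a_{(2)}\rangle,\qquad \langle g,ab\rangle=\sum\langle g_{(2)},a\rangle\langle g_{(1)},b\rangle.\tag{2.1}$$
Such a form automatically satisfies $\langle Sg,Sa\rangle=\langle g,a\rangle$.

**Proposition 2.2.** *There is a unique skew-dual pairing with*
$$\langle f_i,e_j\rangle=-\delta_{ij},\qquad\langle\omega_j',\omega_i\rangle=q_{ij},\qquad\langle f_i,\omega_j\rangle=\langle\omega_i',e_j\rangle=0 .$$
*For $U_{r,s}(\mathfrak g)$ the first condition reads $\langle\dot f_i,e_j\rangle=\delta_{ij}/(s_i-r_i)$.*

*Proof.* Uniqueness follows from (2.1). For each $j$, define a representation of $\mathcal B$ by
$$\omega_i\mapsto\begin{pmatrix}q_{ij}&0\\0&1\end{pmatrix},\qquad e_i\mapsto\begin{pmatrix}0&-\delta_{ij}\\0&0\end{pmatrix}.$$
The Serre relations hold because any product of two $e$'s maps to zero. Write the representation as $\left(\begin{smallmatrix}\gamma_j&\eta_j\\0&\varepsilon\end{smallmatrix}\right)$. Then $\gamma_j$ is a character, and
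$$\eta_j(ab)=\gamma_j(a)\eta_j(b)+\eta_j(a)\varepsilon(b).\tag{2.2}$$
A functional obeying such a rule, for a given character, is determined by its values on generators.

In the convolution algebra $\mathcal B^*$ the $\gamma_j$ are invertible and commute. So $\gamma_i\eta_j\gamma_i^{-1}$ also obeys (2.2), and evaluation on generators shows that it equals $q_{ji}\eta_j$. Thus $\omega_j'\mapsto\gamma_j$, $f_j\mapsto\eta_j$ defines an algebra map $\widetilde{\mathcal B}'\to\mathcal B^*$. This is a bilinear form satisfying the first rule of (2.1). The second rule and $\langle g,1\rangle=\varepsilon(g)$ hold for generators $g$. They then hold for all $g$, since $\Delta$ and $\varepsilon$ are multiplicative.

By Proposition 1.2, $\langle u'_{ij},\cdot\,\rangle$ obeys a rule of the form (2.2). The first rule of (2.1) shows that a product of two or more $f$'s vanishes on every generator of $\mathcal B$. Hence $\langle u'_{ij},\cdot\,\rangle=0$, and the algebra map factors through $\mathcal B'$. $\square$

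**Definition 2.3** (see [8, 3.2] or [9, 8.2]). The *Drinfel'd double* $\mathcal D(\mathcal B,\mathcal B')$ is the Hopf algebra with underlying coalgebra $\mathcal B\otimes\mathcal B'$ in which $\mathcal B\otimes1$ and $1\otimes\mathcal B'$ are Hopf subalgebras, $a\cdot g=a\otimes g$, and
$$\sum\langle g_{(1)},a_{(1)}\rangle\,g_{(2)}a_{(2)}=\sum a_{(1)}g_{(1)}\,\langle g_{(2)},a_{(2)}\rangle\qquad(a\in\mathcal B,\ g\in\mathcal B').\tag{2.3}$$

**Theorem 2.4.** *The identity on generators is an isomorphism $U(\mathbf q)\cong\mathcal D(\mathcal B,\mathcal B')$. In particular, $U_{r,s}(\mathfrak g)$ is a Hopf algebra, $\mathcal B$ and $\mathcal B'$ are its Borel Hopf subalgebras, and it is their Drinfel'd double.*

*Proof.* On pairs of generators, (2.3) reads
$$\omega_i'\omega_j=\omega_j\omega_i',\quad q_{ji}\,\omega_i'e_j=e_j\omega_i',\quad f_i\omega_j=q_{ji}\,\omega_jf_i,\quad f_ie_j-\delta_{ij}\omega_i'=e_jf_i-\delta_{ij}\omega_j .$$
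These are the relations of $U(\mathbf q)$ that are not already relations of $\mathcal B$ or $\mathcal B'$. So there is a homomorphism $\varphi:U(\mathbf q)\to\mathcal D(\mathcal B,\mathcal B')$.

The same relations move every $f_i$ and $\omega_i'^{\pm1}$ to the right. So the multiplication map $\mu:\mathcal B\otimes\mathcal B'\to U(\mathbf q)$ is onto. Since $\varphi\mu=\mathrm{id}$, both maps are bijective. $\square$

The Serre elements are homogeneous, so $\mathcal B$ and $\mathcal B'$ are smash products with their group algebras. This gives the following.

**Corollary 2.5.** *Let $U^+=\mathbb K\langle e_1,\dots,e_n\rangle/(u_{ij})$ and $U^-=\mathbb K\langle f_1,\dots,f_n\rangle/(u'_{ij})$, and let $U^0$ be the Laurent polynomial ring in all $\omega_i,\omega_i'$. Multiplication gives $U^+\otimes U^0\otimes U^-\cong U(\mathbf q)$. Applying $\rho$ gives the same decomposition in the opposite order.* $\square$

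## 3. Lusztig's Symmetry

This section determines when the symmetries $\mathcal T_i$ of [4], recalled in Definition 3.2, exist.

**Theorem 3.1.** (i) *If $\operatorname{rank}\mathfrak g=2$, the symmetries $\mathcal T_1,\mathcal T_2$ exist for all $r,s$.*

(ii) *If $\operatorname{rank}\mathfrak g>2$, all the $\mathcal T_i$ exist if and only if both of the following hold:*

- (a) *$rs=1$ in types $A,C,D$, and $(rs)^2=1$ in type $B$;*
- (b) *in types $B$ and $C$, $rs^{-1}$ is not a root of unity of order $3$ or $4$.*

(iii) *When $s=r^{-1}$ and the $\mathcal T_i$ exist, they are automorphisms of $U_{r,r^{-1}}(\mathfrak g)$. They induce Lusztig's automorphisms $T'_{i,1}$ of the Drinfel'd–Jimbo algebra $U_r(\mathfrak g)$, in type $B$ up to a rescaling of generators.*

We first fix notation. Let $\mathbf q$ be admissible, fix $i$, and write
$$e=e_i,\quad f=f_i,\quad\omega=\omega_i,\quad\omega'=\omega_i',\quad q=q_{ii},\quad (t)_q=1+q+\dots+q^{t-1}.$$
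For $j\ne i$, write $m=m_{ij}$, $p=q_{ij}$, $p'=q_{ji}$, so that $pp'q^m=1$. Define
$$x_0=e_j,\quad x_{t+1}=[e]_{pq^t}x_t,\qquad y_0=f_j,\quad y_{t+1}=[f]_{p'q^t}y_t,\qquad x_{-1}=y_{-1}=0 .$$
We add a superscript $j$ when needed. The Serre relations say that $x_{m+1}=y_{m+1}=0$, and $\theta$ exchanges $x_t$ and $y_t$. Also
$$\omega x_t=pq^t\,x_t\omega,\qquad x_t\omega'=p'q^t\,\omega'x_t .\tag{3.1}$$
Put
$$\beta_t=(t)_q(1-q^{t-1-m}),\qquad c_j=(-1)^m\beta_1\cdots\beta_m .$$
Then $\beta_0=0$, and $c_j\ne0$ by (1.2).

**Definition 3.2.** For the matrix (1.1), consider the assignment
$$\begin{gathered}
\omega_j\mapsto\omega_j\omega^{-a_{ij}},\qquad\omega_j'\mapsto\omega_j'\omega'^{-a_{ij}},\qquad e_i\mapsto-\omega'^{-1}\dot f_i,\qquad\dot f_i\mapsto-r_is_i\,e_i\omega^{-1},\\
e_j\mapsto\lambda_jx_m,\qquad\dot f_j\mapsto\mu_j\dot y_m\qquad(j\ne i).
\end{gathered}$$
Here $\dot y_m$ is $y_m$ formed with the $\dot f$'s, and $\lambda_j,\mu_j$ are the nonzero scalars listed in §4.1. These are the formulas of [4, Definition 3.2] in factorized form. We say that $\mathcal T_i$ *exists* if they define a $\mathbb K$-algebra isomorphism $U_{s^{-1},r^{-1}}(\mathfrak g)\to U_{r,s}(\mathfrak g)$.

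**Remarks.** (1) What is checked in [4, Lemmas 3.3–3.5] is precisely that these elements of $U_{r,s}(\mathfrak g)$ satisfy the relations of $U_{s^{-1},r^{-1}}(\mathfrak g)$. Suppose $\mathbb K$ has an automorphism $r\mapsto s^{-1}$, $s\mapsto r^{-1}$, as $\mathbb Q(r,s)$ does. It extends to a ring isomorphism $U_{r,s}(\mathfrak g)\to U_{s^{-1},r^{-1}}(\mathfrak g)$ fixing $e_j,\dot f_j,\omega_j,\omega_j'$. Composing $\mathcal T_i$ with it gives the $\mathbb Q$-linear form of the symmetry used in [4].

(2) The condition in [4] is simply $rs=1$, and Theorem 3.1 corrects it in two ways. First, $rs=-1$ is also allowed in type $B$. The proof of [4, Lemma 3.7] uses $\omega_3e_2\omega_3^{-1}=r^{-1}e_2$, whereas the defining relations give $r^{-2}e_2$. Second, the orders in (b) must be excluded.

Let $\chi$ be the bicharacter of the root lattice with $\chi(\alpha_j,\alpha_k)=q_{jk}$, and let $\sigma$ be the $i$-th simple reflection. Put $\hat q_{jk}=\chi(\sigma\alpha_j,\sigma\alpha_k)$. By (1.2), for $j,k\ne i$,
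$$\hat q_{ii}=q_{ii},\qquad\hat q_{ij}=q_{ji},\qquad\hat q_{ji}=q_{ij},\qquad\hat q_{jk}=q_{jk}\,q_{ik}^{m_{ij}}q_{ij}^{-m_{ik}}.\tag{3.2}$$
So $\hat{\mathbf q}$ is admissible and has the same diagonal as $\mathbf q$. The map $\mathbf q\mapsto\hat{\mathbf q}$ is an involution that commutes with transposition.

**Proposition 3.3.** *Suppose that, for all distinct $j,k\ne i$,*
$$q^t\ne1\quad\text{for }1\le t\le N_{jk}:=(m_{jk}+1)m_{ij}+m_{ik}.\tag{3.3}$$
*Then there is an isomorphism $T:U(\hat{\mathbf q})\to U(\mathbf q)$ with*
$$\begin{gathered}
T\omega_j=\omega_j\omega^{-a_{ij}},\qquad T\omega_j'=\omega_j'\omega'^{-a_{ij}},\qquad Te_i=\omega'^{-1}f,\qquad Tf_i=e\omega^{-1},\\
Te_j=x_m,\qquad Tf_j=c_j^{-1}y_m\qquad(j\ne i).
\end{gathered}$$

The next four lemmas prove this.

**Lemma 3.4.** (a) *$[f,x_t]=\beta_t\,\omega'x_{t-1}$ and $[e,y_t]=\beta_t\,\omega y_{t-1}$.*

(b) *$[x^j_t,y^k_l]=0$ for distinct $j,k\ne i$, and $[x_m,y_m]=c_j(\omega_j\omega^m-\omega_j'\omega'^m)$.*

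*Proof.* (a) The case $t=0$ is (R4). By (3.1), $e\omega'=q\omega'e$ and induction,
$$[f,x_{t+1}]=[\omega'-\omega]_{pq^t}x_t+\beta_t[e]_{pq^t}(\omega'x_{t-1})=(1-q^{2t-m}+q\beta_t)\,\omega'x_t=\beta_{t+1}\omega'x_t .$$
The second formula follows by $\theta$.

(b) Let $j,k\neq i$, possibly equal, and put $M_{t,l}=[x^j_t,y^k_l]$. By (a) and (3.1),
$$M_{t+1,l}=[e]_{pq^t}M_{t,l}-\beta^k_l\,\omega M_{t,l-1}.\tag{3.4}$$
Since $e_j$ commutes with $f$, we also have
$$M_{0,l}=\prod_{h=0}^{l-1}[f]_{q_{ki}q^h}\,[e_j,f_k].$$
If $j\ne k$, it follows that every $M_{t,l}$ vanishes.

Let $j=k$, and let $A$ be the subalgebra generated by $e,f,\omega^{\pm1},\omega'^{\pm1}$. Both $A\omega_j$ and $A\omega_j'$ are $A$-bimodules. They intersect in zero by Corollary 2.5, because $A$ is spanned by the monomials $e^a\omega^b\omega'^cf^d$.

Work modulo $A\omega_j'$. We have $M_{0,0}\equiv\omega_j$, and $M_{0,l}\equiv0$ for $l>0$ because $[f]_{p'}\omega_j=0$. By induction, (3.4) gives $M_{t,l}\equiv0$ for $l>t$, and then $M_{t+1,t+1}\equiv-\beta_{t+1}\omega M_{t,t}$. Hence
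$$M_{m,m}\equiv c_j\,\omega_j\omega^m\pmod{A\omega_j'}.$$
Applying $\theta$ to the same congruence for $\mathbf q^\top$ gives
$$M_{m,m}\equiv-c_j\,\omega_j'\omega'^m\pmod{A\omega_j}.$$
So $M_{m,m}-c_j(\omega_j\omega^m-\omega_j'\omega'^m)$ lies in $A\omega_j\cap A\omega_j'=0$. $\square$

**Lemma 3.5.** *The elements in Proposition 3.3 satisfy* (R1)–(R4) *for $\hat{\mathbf q}$.*

*Proof.* For all $j$, the elements $Te_j$ and $Tf_j$ have degrees $\pm\sigma\alpha_j$. With the definition of $\hat{\mathbf q}$ this gives (R1)–(R3).

Lemma 3.4(b) gives (R4) when both indices differ from $i$. As $\omega\omega'$ commutes with $e$ and $f$, the other cases are
$$\begin{gathered}
[\omega'^{-1}f,\,e\omega^{-1}]=(\omega\omega')^{-1}[f,e]=\omega^{-1}-\omega'^{-1},\\
[\omega'^{-1}f,\,y_m]=\omega'^{-1}y_{m+1}=0,\qquad[e\omega^{-1},\,x_m]=(pq^m)^{-1}x_{m+1}\omega^{-1}=0.\qquad\square
\end{gathered}$$

**Lemma 3.6.** *These elements also satisfy* (R5) *and* (R6) *for $\hat{\mathbf q}$.*

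*Proof.* The map $\theta$ sends each $Te_j$, formed for $\mathbf q^\top$, to a nonzero multiple of $Tf_j$. So it suffices to prove (R5).

We use the skew derivation $Dz=ez-\omega z\omega^{-1}e$, which satisfies $Dx_t=x_{t+1}$. If $\omega z\omega^{-1}=\kappa z$, the $q$-binomial theorem gives the Leibniz rule
$$D^N(zw)=\sum_{a=0}^N\binom Na_{q}\kappa^{N-a}\,D^az\;D^{N-a}w.\tag{3.5}$$

(I) *The pair $(i,j)$.* By (3.1) and Lemma 3.4(a),
$$[Te_i]_{p'q^t}\,x_t=\omega'^{-1}[f,x_t]=\beta_tx_{t-1}.\tag{3.6}$$
Since $\hat q_{ij}=p'$, the factors of the Serre operator, taken in the order $t=m,\dots,0$, annihilate $x_m$.

(II) *The pair $(j,k)$ with $j,k\ne i$.* Put $N=N_{jk}$, and let $e_{j_1}\cdots e_{j_h}$ be a word of $u_{jk}$. We have $N=\sum_am_{ij_a}$, and $D^{m_{ij_a}+1}e_{j_a}=0$ for each $a$. So only one term survives in the iterated Leibniz rule:
$$D^N(e_{j_1}\cdots e_{j_h})=C\prod_{a<b}q_{ij_a}^{m_{ij_b}}\cdot Te_{j_1}\cdots Te_{j_h},\qquad C=\frac{(N)_q!}{\prod_a(m_{ij_a})_q!}.$$
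The constant $C$ is the same for all these words, and is nonzero by (3.3).

Moving $e_k$ one place to the left multiplies the product over $a<b$ by $q_{ik}^{m_{ij}}q_{ij}^{-m_{ik}}=\hat q_{jk}/q_{jk}$. The coefficient of $e_j^{m_{jk}+1-l}e_ke_j^l$ in $u_{jk}$ is $q_{jk}^l$ times a polynomial in $q_{jj}$. Hence $0=D^Nu_{jk}$ is a nonzero multiple of the required Serre expression in $Te_j,Te_k$.

(III) *The pair $(j,i)$.* Here $\hat q_{ji}=p$, and (3.6) gives $[x_m]_p\,Te_i=-p\beta_mx_{m-1}$. This settles $m=0$. For $m>0$ it remains to prove
$$\prod_{t=1}^{m_{ji}}[x_m]_{pq_{jj}^t}\,x_{m-1}=0.\tag{3.7}$$

Suppose $m_{ji}=1$. Then $q_{jj}=q^m$, so $[e_j]_{p'q_{jj}}e=-p^{-1}x_1$. The relation $u_{ji}=0$ therefore reads $x_0x_1=p'x_1x_0$. For $m=1$ this is (3.7). For $m=2$, use (3.5), $x_3=0$ and $pp'=q^{-2}$:
$$\begin{aligned}
0=D^2(x_0x_1-p'x_1x_0)&=x_2x_1+(1+q)p\,x_1x_2-(1+q^{-1})x_2x_1-p\,x_1x_2\\
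&=-q^{-1}(x_2x_1-pq^2x_1x_2).
\end{aligned}$$
This is again (3.7).

The last case, $(m,m_{ji})=(1,2)$, is the previous one read backwards. Let $\bar x_t$ denote the elements $x_t$ of $U(\mathbf q^\top)$ formed with $i$ and $j$ interchanged. Then $\rho(x_1)=\bar x_1$ and $\rho([x_1]_{pq_{jj}}e_j)=\bar x_2$. So $\rho$ sends the left side of (3.7) to $\bar x_2\bar x_1-pq_{jj}^2\bar x_1\bar x_2$, which we have just shown to vanish. $\square$

**Lemma 3.7.** *The homomorphism $T$ is bijective.*

*Proof.* Condition (3.3) also holds for $\hat{\mathbf q}^\top$. Let $T':U(\mathbf q^\top)\to U(\hat{\mathbf q}^\top)$ be the corresponding homomorphism, and put $T^-=\rho T'\rho:U(\mathbf q)\to U(\hat{\mathbf q})$.

Then $T^-e_i=f\omega^{-1}$ and $T^-f_i=\omega'^{-1}e$. So $TT^-$ fixes $e_i$ and $f_i$, as well as all $\omega_j,\omega_j'$. For $j\ne i$, reversal shows that $T^-e_j$ is a nonzero multiple of $\prod_{t=1}^m[e]_{p'q^t}e_j$. By (3.6), $T$ sends this product to $\beta_1\cdots\beta_me_j$. The $\theta$-image of this argument treats $f_j$.

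Thus $TT^-$ multiplies each generator by a nonzero scalar, and is bijective. So $T$ is surjective and $T'$ is injective. Interchanging the roles of $\mathbf q$ and $\hat{\mathbf q}^\top$ shows that $T$ is injective. $\square$

*Proof of Theorem 3.1.* Let $\mathbf q$ be the matrix (1.1). Suppose that $\hat{\mathbf q}=\mathbf q^\top$ and that (3.3) holds. By §4.1, $\mathcal T_i$ is $T$ composed with a rescaling automorphism $e_j\mapsto\lambda_je_j$, $f_j\mapsto\lambda_j^{-1}f_j$. Hence $\mathcal T_i$ exists.

(i) In rank two, (3.2) says that $\hat{\mathbf q}=\mathbf q^\top$, and condition (3.3) is empty.

(ii) Assume (a) and (b). By (a), $q_{jk}=r_j^{-m_{jk}}$ for all $j\ne k$. So $\mathbf q$ is symmetric, and (3.2) gives $\hat{\mathbf q}=\mathbf q=\mathbf q^\top$.

The Dynkin diagram has no triangle and at most one double edge. Hence $N_{jk}\le4$, and $N_{jk}\le2$ unless $\alpha_i$ is a short root of $B_n$ or $C_n$. So (3.3) follows from $r^2\ne s^2$ in types $A,D$. In types $B,C$ it follows from $(rs^{-1})^t\ne1$ for $1\le t\le4$, which holds by (b).

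Conversely, suppose all the $\mathcal T_i$ exist. Apply $\mathcal T_3$ to the relation $\omega_1e_2\omega_1^{-1}=q_{21}e_2$ of $U(\mathbf q^\top)$. Since $a_{31}=0$ and $q_{13}=1$, we get
$$q_{12}\,\mathcal T_3(e_2)=q_{21}\,\mathcal T_3(e_2).$$
As $e_2\ne0$ by Corollary 2.5, this forces $q_{12}=q_{21}$. That is $r_1s_1=1$, which is (a). The necessity of (b) is proved in §4.2.

(iii) If $s=r^{-1}$, then $\mathcal T_i$ is an automorphism, and it permutes the group generated by the $\omega_j\omega_j'$. So it induces an automorphism of the quotient $U_r(\mathfrak g)$ by the relations $\omega_j\omega_j'=1$. In types $A,C,D$, with the usual divided powers, Definition 3.2 becomes
$$\begin{gathered}
e_i\mapsto-\omega_i\dot f_i,\qquad\dot f_i\mapsto-e_i\omega_i^{-1},\\
e_j\mapsto\sum_{\nu=0}^m(-r_i)^\nu e_i^{(\nu)}e_je_i^{(m-\nu)},\qquad\dot f_j\mapsto\sum_{\nu=0}^m(-r_i)^{-\nu}\dot f_i^{(m-\nu)}\dot f_j\dot f_i^{(\nu)}.
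\end{gathered}$$
These are the formulas for $T'_{i,1}$ in [10, 37.1.3]. In type $B$ the last two images are multiplied by $(-r_i)^{-m}$ and $(-r_i)^m$ respectively. $\square$

## 4. Appendix: Scalars and Exceptional Orders

**4.1. The scalars in Definition 3.2.** We have $x_1=ee_j-p\,e_je$ and $x_2=e^2e_j-p(1+q)ee_je+p^2q\,e_je^2$. The elements $\dot y_1,\dot y_2$ are given by the same formulas with $\dot f_i,\dot f_j,p'$. Comparing with the sums in [4, Definition 3.2] gives the following values, where $h=rs/(r+s)$.

| | $(\lambda_j,\mu_j)$ in types $A,C,D$ | $(\lambda_j,\mu_j)$ in type $B$ | $\lambda_j\mu_j$ |
|---|---|---|---|
| $m=0$ | $(1,\ r_js_j)$ | $(1,\ r_js_j)$ | $r_js_j$ |
| $m=1,\ i<j$ | $(-s_i^{-1},\ r_j^2s_j^2)$ | $(1,\ -r_ir_js_j)$ | $-r_ir_js_j$ |
| $m=1,\ i>j$ | $(-r_i,\ r_js_j)$ | $(1,\ -s_i^{-1}r_j^2s_j^2)$ | $-r_ir_js_j$ |
| $m=2$ | $(r^{-1}s^{-3}h,\ r^4s^4h)$ | $(h,\ r^3sh)$ | $r^3sh^2$ |

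In the two entries containing $r_j^2s_j^2$ one has $d_i=d_j$. For $m=0,1,2$, the constant $c_j$ equals
$$1,\qquad-\frac{r_i-s_i}{r_i},\qquad\frac{(r^2-s^2)^2}{r^3s}$$
respectively. So in every row $\lambda_j\mu_jc_j=r_js_j(r_i-s_i)^m$.

In the source algebra $f_j=(s_j^{-1}-r_j^{-1})\dot f_j$, while in the target $y_m=(r_j-s_j)(r_i-s_i)^m\dot y_m$. Hence Definition 3.2 reads
$$e_j\mapsto\lambda_j\,Te_j,\qquad f_j\mapsto\lambda_j^{-1}\,Tf_j .$$
The same holds for $j=i$, with $\lambda_i=-(r_i-s_i)^{-1}$.

**4.2. Necessity of condition (b).** Write $a,b,c$ for $e_{n-2},e_{n-1},e_n$. Choose $(i,j,k)$ from the following table, and put $w=e_ke_i^{m_{ik}}(e_je_i^{m_{ij}})^{m_{jk}+1}$.

| type | order of $rs^{-1}$ | $(i,j,k)$ | $w$ |
|---|---|---|---|
| $B$ | $4$ | $(n-1,n,n-2)$ | $abcb$ |
| $C$ | $3$ | $(n-1,n,n-2)$ | $abcbb$ |
| $B$ | $3$ | $(n,n-1,n-2)$ | $abccbcc$ |
| $C$ | $4$ | $(n,n-1,n-2)$ | $abcbc$ |

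Substitute the formulas for $\mathcal T_i(e_j)$ and $\mathcal T_i(e_k)$ into the Serre element $u_{jk}$ of $U(\mathbf q^\top)$, and expand in the free algebra on the $e$'s. The word $w$ arises only from the term $\mathcal T_i(e_k)\mathcal T_i(e_j)^{m_{jk}+1}$, and its coefficient there is nonzero.

In each row, $q_{ii}$ is a primitive $(m_{ij}+1)$-th root of unity. So $u_{ij}$ contains only the two words $e_i^{m_{ij}+1}e_j$ and $e_je_i^{m_{ij}+1}$. Neither is a factor (consecutive subword) of $w$.

Every other Serre word whose letters fit into $w$ is among $ac$, $ca$, $abb$, $bab$, $bba$ and, in the third row, $bbc$, $bcb$, $cbb$. None of these is a factor of $w$ either. Hence $w$ occurs in no element of the Serre ideal. By Corollary 2.5, the substituted Serre element is nonzero in $U_{r,s}(\mathfrak g)$, so $\mathcal T_i$ does not exist. $\square$

That Nichols algebras require additional relations at these small orders is known; see [1, §4].
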